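# A short proof of the arity approximation theorem for ∞-operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan proved that monoids over an ∞-operad, in an ∞-category with truncated mapping spaces, are determined by their structure in bounded arity. The bound is controlled by the connectivity of certain partition complexes. We give a short proof in full generality, using only the axioms of an ∞-operad and the formula for Kan extensions. We also reprove the application to $\mathbb E_d$, by showing directly that its partition complexes are iterated joins.

## 1. Introduction

### Statements

Let $\mathcal O\to\mathrm{Fin}_*$ be an ∞-operad [HA, 2.1.1.10]. We regard $\mathrm{Fin}_*$ as the category of finite sets and partial maps. For $x\in\mathcal O$, write $\underline x$ for its underlying set and $\#x$ for the size of that set. For $T\subseteq\underline x$, let $\rho_T\colon x\to x_T$ be the inert morphism that retains $T$. If $T=\{i\}$ we write $\rho_i\colon x\to x_i$.

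A morphism is *active* if its underlying partial map is everywhere defined, and *surjective* if that partial map is surjective. An *operation of arity $m$* is an active morphism $\mu\colon x\to z$ with $\#x=m$ and $\#z=1$.

The *partition category* $\operatorname{Part}(\mu)$ is the full subcategory of $(\mathcal O_{x/})_{/\mu}$ on the factorizations
$$x\xrightarrow{\ \alpha\ }y\longrightarrow z\qquad\text{with $\alpha$ surjective and }1<\#y<m .$$
Since $\mu$ is active, so is $\alpha$. Since $\alpha$ is surjective, the map $y\to z$ and all maps between such factorizations are active too. So this agrees with the definition in [Ba]. The *partition complex* is the classifying space $\Pi(\mu)=|\operatorname{Part}(\mu)|$.

Let $\mathcal O^{\le k}$ be the full subcategory on objects of size at most $k$, with $\mathcal O^{\le\infty}=\mathcal O$. Let $\mathcal C$ have finite products. A functor $F\colon\mathcal O^{\le k}\to\mathcal C$ is a *monoid* if every Segal map $F(x)\to\prod_{i\in\underline x}F(x_i)$ is an equivalence. Monoids form a full subcategory $\operatorname{Mon}^{\le k}_{\mathcal O}(\mathcal C)$ of the functor category. We omit the superscript when $k=\infty$.

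A space is *$n$-connected* if its $n$-truncation is contractible. For $n=\infty$, truncation is the identity.

**Theorem A (arity approximation).** *Let $1\le k\le l\le\infty$ and $-2\le n\le\infty$. Suppose that $\Pi(\mu)$ is $n$-connected for every operation $\mu$ of $\mathcal O$ whose arity $m$ satisfies $k<m\le l$. Let $\mathcal C$ be an ∞-category with finite products and $n$-truncated mapping spaces. Then restriction*
$$\operatorname{Mon}^{\le l}_{\mathcal O}(\mathcal C)\longrightarrow\operatorname{Mon}^{\le k}_{\mathcal O}(\mathcal C)$$
*is an equivalence.*

Nothing is assumed about the colours, the unary operations or the nullary operations of $\mathcal O$.

**Theorem B.** *Let $1\le d\le\infty$, and let $\mu$ be an operation of $\mathbb E_d$ of arity $m\ge2$. Then $\Pi(\mu)$ is equivalent to a join of $m-2$ spaces, each with at least two path components. In particular it is $(m-4)$-connected and not $(m-3)$-connected.*

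The two theorems immediately give the following.

**Corollary C.** *If $\mathcal C$ has finite products and $n$-truncated mapping spaces, then $\operatorname{Mon}_{\mathbb E_d}(\mathcal C)\to\operatorname{Mon}^{\le n+3}_{\mathbb E_d}(\mathcal C)$ is an equivalence for all $1\le d\le\infty$.*

### Previous work

For complete $\mathcal C$, Theorem A is the main theorem of Barkan [Ba], in the two-parameter form stated in his §4. Corollary C for complete $\mathcal C$, and the connectivity in Theorem B, are also his.

His is the only proof of Theorem A that I know of. It occupies §§2–4 and the appendix of [Ba], and has three stages:

1. He develops Morita $n$-equivalences of algebraic patterns and proves a recognition theorem for them.
2. He applies this to an intermediate, non-full subcategory $\mathcal O^{\le m-1/2}$ and to several slice patterns. This gives a bound in terms of "quasi-partition complexes".
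3. He compares those with partition complexes, using a factorization system and smooth functors.

For $\mathbb E_d$ he then uses the equivalences between Lurie's, Barwick's and the dendroidal models of ∞-operads, a cofinality theorem of Heuts and Moerdijk, the Fulton–MacPherson operad, and handle decompositions.

Related work treats narrower classes of operads. For $\mathbb E_1$ there is Stasheff's $\mathbb A_k$-filtration (see [HA, §4.1]). Göppl–Weiss [GW] and Dubey–Liu [DL] study arity filtrations of reduced and of unital operads in the dendroidal model. Liu [Li] proves a different finiteness result for $\mathbb E_d$-algebras, using tensor products of the operads $\mathbb A_k$.

### What is new

The proof of Theorem A, in §3, replaces all three stages by one computation. We restrict a single limit along three inclusions of full subcategories. Two observations make this possible.

* Non-surjective morphisms can be discarded at the outset. The partition categories then appear directly as comma categories.
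* The Segal condition makes a monoid a right Kan extension from the non-active morphisms, at every surjection whose target has size at least two. One lemma on punctured cubes proves this and also evaluates the limit that remains.

I keep Barkan's plan of raising the arity one step at a time by right Kan extension, and his use of a truncated form of Quillen's Theorem A. Passing to the image of a morphism also occurs in his third stage. No result of [Ba] is used. Dropping completeness of $\mathcal C$ is a small formal gain.

Section 4 proves Theorem B and is independent of §3. It works directly with little cubes and needs no comparison of models or compactification. I have not seen the join formula stated for $\mathbb E_d$. Its proof adapts the puncture-forgetting argument for curve complexes, due to Harer [Har] and developed in [KLS] and [BBP, §4.1]. The geometric input is Lurie's observation that $\mathbb E_d$ is coherent [HA, 5.1.1.1], which we prove in the form needed.

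## 2. Preliminaries

### Restricting limits

Let $\mathcal A\subseteq\mathcal B$ be a full subcategory of a small ∞-category. Write $\mathcal A_{/b}=\mathcal A\times_{\mathcal B}\mathcal B_{/b}$ and $\mathcal A_{b/}=\mathcal A\times_{\mathcal B}\mathcal B_{b/}$.

If $\mathcal C$ is complete, restriction $\operatorname{Fun}(\mathcal B,\mathcal C)\to\operatorname{Fun}(\mathcal A,\mathcal C)$ has a fully faithful right adjoint, given by $(\operatorname{Ran}F)(b)=\lim_{\mathcal A_{b/}}F$. The dual statement holds for left Kan extension [HTT, §4.3.2].

**Lemma 1.** *Let $\mathcal C$ be complete with $n$-truncated mapping spaces, and let $G\colon\mathcal B\to\mathcal C$. Then $\lim_{\mathcal B}G\to\lim_{\mathcal A}G$ is an equivalence under either of these hypotheses:*

*(a) $|\mathcal A_{/b}|$ is $n$-connected for every $b\notin\mathcal A$;*

*(b) $G(b)\to\lim_{\mathcal A_{b/}}G$ is an equivalence for every $b\notin\mathcal A$.*

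*Proof.* Both conditions hold automatically for $b\in\mathcal A$.

(a) By applying $\operatorname{Map}(c,-)$ for all $c\in\mathcal C$, we may assume that $G$ takes values in $n$-truncated spaces. Let $H(b)=|\mathcal A_{/b}|$ be the left Kan extension of the constant functor $*$ on $\mathcal A$. The map in question is $\operatorname{Map}(*,G)\to\operatorname{Map}(H,G)$. It is an equivalence because $\tau_{\le n}H\simeq *$.

(b) Here $G\simeq\operatorname{Ran}(G|_{\mathcal A})$, and right adjoints compose. ∎

### The operad axioms

We use two direct consequences of the definition of an ∞-operad. First, $\rho_T\colon y\to y_T$ is cocartesian. So if the partial map underlying $\beta\colon y\to w$ has domain $\operatorname{dom}\beta\subseteq\underline y$, then
$$\operatorname{Map}_{\mathcal O_{y/}}(\rho_T,\beta)\simeq\begin{cases}*&\text{if }\operatorname{dom}\beta\subseteq T,\\ \varnothing&\text{otherwise.}\end{cases}\tag{1}$$

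Second, the space $\operatorname{Map}^\varphi(w,y)$ of morphisms over a partial map $\varphi$ is the product, over $j\in\underline y$, of the corresponding spaces of morphisms $w\to y_j$. Let $o\simeq w_\varnothing$ be the terminal object of $\mathcal O$. If $j$ is not in the image of $\varphi$, the $j$-th factor is $\operatorname{Map}(o,y_j)$, because $w\to o$ is cocartesian. So if $\varphi$ has image in $T$, then
$$\operatorname{Map}^\varphi(w,y)\simeq\operatorname{Map}^\varphi(w,y_T)\times\prod_{j\notin T}\operatorname{Map}(o,y_j).\tag{2}$$
This is compatible with precomposition, which acts as the identity on the second factor.

## 3. Proof of Theorem A

Choose a universe in which $\mathcal O$ and $\mathcal C$ are small. The Yoneda embedding of $\mathcal C$ into presheaves of $n$-truncated spaces preserves finite products. A monoid in presheaves therefore takes values in $\mathcal C$ exactly when it does so on objects of size one. Since $k\ge1$, it suffices to prove the theorem for presheaves. **So we assume that $\mathcal C$ is complete.**

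Fix an integer $m$ with $k<m\le l$, and a monoid $F\colon\mathcal O^{\le m-1}\to\mathcal C$. On a category of arrows, $F$ will mean $F$ of the target.

For $\#y\le m$, let $\mathcal N(y)\subseteq\mathcal O_{y/}$ be the full subcategory of morphisms that are *surjective and not active*. Their targets are strictly smaller than $y$, so $F$ is defined on $\mathcal N(y)$.

**Lemma 2.** *If $2\le\#y\le m$, then projection to the objects $\rho_j$ is an equivalence*
$$\lim\nolimits_{\mathcal N(y)}F\longrightarrow\prod_{j\in\underline y}F(y_j).$$

*Proof.* By (1), the morphisms $\rho_T$ with $T\subsetneq\underline y$ span a full subcategory $\mathcal P\subseteq\mathcal N(y)$ equivalent to the poset of proper subsets of $\underline y$. Arrows go from larger sets to smaller ones.

For $\beta\in\mathcal N(y)$, formula (1) identifies $\mathcal P_{/\beta}$ with the poset of proper subsets containing $\operatorname{dom}\beta$. This has the terminal object $\operatorname{dom}\beta$. By Lemma 1(a), we may restrict the limit to $\mathcal P$.

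Since $\#y\ge2$, the singletons belong to $\mathcal P$, and they form a discrete full subcategory. The Segal conditions $F(y_T)\simeq\prod_{j\in T}F(y_j)$ are exactly hypothesis (b) of Lemma 1 for this subcategory. ∎

**Proposition 3.** *The right Kan extension of $F$ to $\mathcal O^{\le m}$ is a monoid.*

*Proof.* Only objects $x$ of size $m$ need checking. We have $(\operatorname{Ran}F)(x)=\lim_{\mathcal K}F$, where $\mathcal K\subseteq\mathcal O_{x/}$ is the full subcategory of morphisms $x\to y$ with $\#y<m$. Consider the full subcategories
$$\mathcal K\ \supseteq\ \mathcal K_1\ \supseteq\ \mathcal K_2\ \supseteq\ \mathcal N(x),$$
where $\mathcal K_1$ consists of the surjective morphisms, and $\mathcal K_2$ of the surjective morphisms that are not operations. We show that none of the three restrictions changes the limit.

*Step 1: from $\mathcal K$ to $\mathcal K_1$.* Let $\alpha\colon x\to y$ in $\mathcal K$ have image $T\subseteq\underline y$, so that $\rho_T\alpha\in\mathcal K_1$. We claim that, for every $\gamma\colon x\to w$ in $\mathcal K_1$, composition with $\rho_T$ is an equivalence
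$$\operatorname{Map}_{\mathcal K}(\gamma,\alpha)\longrightarrow\operatorname{Map}_{\mathcal K}(\gamma,\rho_T\alpha).$$
Since $\gamma$ is surjective, there is at most one partial map $\varphi$ with $\varphi\underline\gamma=\underline\alpha$. If there is none, both sides are empty. Otherwise $\varphi$ has image $T$, and the left side is the fibre at $\alpha$ of
$$\gamma^*\colon\operatorname{Map}^\varphi(w,y)\to\operatorname{Map}^{\underline\alpha}(x,y).$$
By (2), this map is the product of the same map for $y_T$ with an identity. The claim follows.

Thus $(\mathcal K_1)_{/\alpha}\to(\mathcal K_1)_{/\rho_T\alpha}$ is a fibrewise equivalence of right fibrations over $\mathcal K_1$. Its target has a terminal object, so Lemma 1(a) applies.

*Step 2: from $\mathcal K_1$ to $\mathcal K_2$.* An object of $\mathcal K_1$ outside $\mathcal K_2$ is an operation $\mu\colon x\to z$ of arity $m$. In any factorization $x\to y\to z$ of $\mu$ the first map is active. It therefore lies in $\mathcal K_2$ exactly when it is surjective and $1<\#y<m$. In other words,
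$$(\mathcal K_2)_{/\mu}=\operatorname{Part}(\mu).$$
Its classifying space is $n$-connected by hypothesis, so Lemma 1(a) applies.

*Step 3: from $\mathcal K_2$ to $\mathcal N(x)$.* An object of $\mathcal K_2$ outside $\mathcal N(x)$ is an active surjection $\alpha\colon x\to y$ with $2\le\#y<m$. For $\beta\colon y\to w$, the composite $\beta\alpha$ is surjective exactly when $\beta$ is, and active exactly when $\beta$ is. Hence
$$\mathcal N(x)_{\alpha/}\simeq\mathcal N(y).$$
The map $F(y)\to\lim_{\mathcal N(y)}F$ is an equivalence, by Lemma 2 and the Segal condition at $y$. So Lemma 1(b) applies.

Finally, Lemma 2 for $x$ itself gives
$$(\operatorname{Ran}F)(x)=\lim\nolimits_{\mathcal K}F\xrightarrow{\ \sim\ }\lim\nolimits_{\mathcal N(x)}F\xrightarrow{\ \sim\ }\prod_{i\in\underline x}F(x_i).$$
The composite is projection to the objects $\rho_i$, which is the Segal map. ∎

*Proof of Theorem A.* By Proposition 3, restriction and right Kan extension give an adjunction between $\operatorname{Mon}^{\le m}_{\mathcal O}(\mathcal C)$ and $\operatorname{Mon}^{\le m-1}_{\mathcal O}(\mathcal C)$. The counit is an equivalence because $\operatorname{Ran}$ is fully faithful. The unit is an equivalence on objects of size one, since $m\ge2$. By the Segal condition it is an equivalence everywhere.

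Composing these equivalences proves the theorem for finite $l$. For $l=\infty$, note that $\mathcal O$ is the increasing union of the $\mathcal O^{\le m}$. Hence $\operatorname{Mon}_{\mathcal O}(\mathcal C)\simeq\lim_{m\ge k}\operatorname{Mon}^{\le m}_{\mathcal O}(\mathcal C)$, which is the limit of a tower of equivalences. ∎

## 4. Proof of Theorem B

We show that erasing one input of an operation removes one join factor from its partition complex. Fibres and pushouts are homotopical unless called strict.

We use Quillen's Theorem A [HTT, 4.1.3.1 and 4.1.1.3]. It says that a functor $\mathcal X\to\mathcal Y$ induces an equivalence of classifying spaces if all the $\mathcal X\times_{\mathcal Y}\mathcal Y_{/y}$, or all the $\mathcal X\times_{\mathcal Y}\mathcal Y_{y/}$, are weakly contractible. We also use the following standard fact and its dual.

**Lemma 4.** *Suppose the objects of an ∞-category $\mathcal X$ are divided into full subcategories $\mathcal A$ and $\mathcal B$, with no morphisms from $\mathcal B$ to $\mathcal A$. Then $|\mathcal X|$ is the pushout of*
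$$|\mathcal A|\longleftarrow\operatorname{colim}_{b\in\mathcal B}|\mathcal A_{/b}|\longrightarrow|\mathcal B|.$$

*Proof.* Let $i$ and $j$ be the inclusions of $\mathcal A$ and $\mathcal B$. Let $H=i_!(*)$ be the left Kan extension, so $H(x)=|\mathcal A_{/x}|$. The operation $j_!j^*$ keeps the values of a functor on $\mathcal B$ and replaces those on $\mathcal A$ by $\varnothing$. So the pushout of $H\leftarrow j_!j^*H\to j_!(*)$ is objectwise contractible. Take its colimit over $\mathcal X$. ∎

### 4.1 Adding a little cube

Let $I$ and $J$ be finite sets. For $d<\infty$, put $Q=[0,1]^d$, with interior $Q^\circ$. Let $E(I,J)$ be the space of maps $I\times Q\to J\times Q$ that are injective on $I\times Q^\circ$ and have the form $(t_s)\mapsto(a_st_s+b_s)$, with all $a_s>0$, on each cube. For $d=\infty$, let $E(I,J)$ be the set of maps $I\to J$.

These are the spaces of active morphisms of $\mathbb E_d$. The part of $E(I,J)$ over $\varphi\colon I\to J$ is $\prod_jE(\varphi^{-1}j,*)$. The space $E(*,*)$ is contractible, so the morphisms over a given bijection form a contractible space of equivalences.

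Write $I+c$ for $I$ with a new element $c$ added. For $f\in E(I,J)$, let $\operatorname{Ext}(f)$ be the fibre at $f$ of the restriction $E(I+c,J)\to E(I,J)$. For $g\in E(J,K)$, postcomposition with $g$ and precomposition with $f+\mathrm{id}_c$ give a commutative square
$$\begin{array}{ccc}\operatorname{Ext}(\mathrm{id}_J)&\longrightarrow&\operatorname{Ext}(g)\\ \downarrow&&\downarrow\\ \operatorname{Ext}(f)&\longrightarrow&\operatorname{Ext}(gf).\end{array}\tag{3}$$

**Lemma 5.** *(a) The square (3) is a pushout.*

*(b) If $I\neq\varnothing$ and $\nu\in E(I,*)$, then every fibre of $\operatorname{Ext}(\mathrm{id}_I)\sqcup\operatorname{Ext}(\mathrm{id}_*)\to\operatorname{Ext}(\nu)$ has at least two path components.*

*Proof.* For $d=\infty$, the space $\operatorname{Ext}(f)$ is the target set of $f$, and both claims are clear.

Let $d<\infty$, and put $W(f)=(J\times Q)\setminus f(I\times Q^\circ)$. We first identify $\operatorname{Ext}(f)$ with $W(f)$. Let $E^+(I,J)$ be the space of pairs $(f,t)$ with $t\in W(f)$. Replacing the cube $c$ by its centre gives a map $E(I+c,J)\to E^+(I,J)$ over $E(I,J)$. It is compatible with precomposition and postcomposition.

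Let $U$ be the space of injections $u\colon I\to J\times Q^\circ$. Let $U^+$ be the space of pairs $(u,t)$ with $t\in(J\times Q)\setminus u(I)$. The projection $U^+\to U$ is a fibre bundle [FN]. Passing to centres gives maps
$$E(I,J)\to U,\qquad E^+(I,J)\to U^+,\qquad E(I+c,J)\to U^+.$$
All three are homotopy equivalences, by the usual shrinking of little cubes about their centres (as in [May, Theorem 4.8]). For the last one, we also scale $Q$ into its interior.

So $\operatorname{Ext}(f)$ may be computed from $E^+(I,J)\to E(I,J)$, and is equivalent to $J\times Q$ minus the centres of $f$. That space deformation retracts radially onto the strict fibre $W(f)$. The inclusions of the strict fibres therefore identify (3) with
$$\begin{array}{ccc}J\times\partial Q&\xrightarrow{\ g\ }&W(g)\\ \downarrow&&\downarrow\\ W(f)&\xrightarrow{\ g\ }&W(gf).\end{array}$$
The vertical maps are inclusions of compact polyhedra, and $g$ maps $W(f)\setminus(J\times\partial Q)$ bijectively onto $W(gf)\setminus W(g)$. This is thus a strict pushout along a cofibration, which proves (a).

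The map in (b) is $(I\times\partial Q)\sqcup\partial Q\to W(\nu)$. It suffices that each component of the target is hit by at least two components of the source. For $d\ge2$ the target is connected, so this is clear. For $d=1$ the target is a disjoint union of closed intervals, possibly of length zero, and the source has two points for each interval. ∎

### 4.2 Erasing an input

Let $I$ be a nonempty finite set. Regard a partition $\lambda$ of $I$ as its set of blocks. Write $\lambda\le\kappa$ if $\lambda$ refines $\kappa$, and let $\hat0$ and $\hat1$ be the finest and coarsest partitions.

Define a topological category $D=D(I)$ whose objects are the partitions of $I$. If $\lambda\le\kappa$, then $D(\lambda,\kappa)$ is the part of $E(\lambda,\kappa)$ over the natural map $\lambda\to\kappa$. Otherwise it is empty. We regard $D$ as an ∞-category. For an operation $\mu\in E(I,*)=D(\hat0,\hat1)$, put
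$$\mathcal F(\mu)=(D_{\hat0/})_{/\mu}.$$
Partitions of $I$ are surjections out of $I$ up to unique isomorphism. So $\operatorname{Part}(\mu)$ is equivalent to the part of $\mathcal F(\mu)$ over the partitions other than $\hat0$ and $\hat1$.

Each $D(\lambda,\lambda)$ is contractible. Hence the part of $\mathcal F(\mu)$ over any one partition is an ∞-groupoid. The objects over $\hat0$ are initial and those over $\hat1$ are terminal. The space of objects over $\lambda$, and the space of morphisms over $\lambda\le\kappa$, are the fibres at $\mu$ of the composition maps
$$\begin{aligned}D(\hat0,\lambda)\times D(\lambda,\hat1)&\longrightarrow E(I,*),\\ D(\hat0,\lambda)\times D(\lambda,\kappa)\times D(\kappa,\hat1)&\longrightarrow E(I,*).\end{aligned}\tag{4}$$

Now let $I=I'+c$ with $I'\ne\varnothing$. There is a topological functor $r\colon D(I)\to D(I')$ that erases $c$ from its block. If that block is $\{c\}$, it erases the block and its cube. With $\mu'=r\mu$, we obtain
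$$r=r_\mu\colon\mathcal F(\mu)\longrightarrow\mathcal F(\mu').$$

Let $e=(\hat0\xrightarrow{\alpha}\lambda\xrightarrow{\beta}\hat1)$ be an object of $\mathcal F(\mu)$. Then $\mathcal F(\mu)_{e/}$ is the category $\mathcal F(\beta)$ of factorizations of $\beta$, and $\mathcal F(\mu)_{/e}$ is the category of factorizations of $\alpha$. This gives three facts.

* **(R1)** If $\{c\}\notin\lambda$, then $\mathcal F(\mu)_{e/}\to\mathcal F(\mu')_{re/}$ is an equivalence. Indeed, $r$ is an isomorphism between the full subcategories on the partitions $\ge\lambda$ and $\ge r\lambda$.
* **(R2)** If $\{c\}\in\lambda$, then $\mathcal F(\mu)_{e/}\to\mathcal F(\mu')_{re/}$ is the functor $r_\beta$ that erases the input $\{c\}$ of $\beta$.
* **(R3)** If $\{c\}\in\lambda$, then $\mathcal F(\mu)_{/e}\to\mathcal F(\mu')_{/re}$ is an equivalence. Indeed, $r$ matches the partitions $\le\lambda$ with those $\le r\lambda$. On their mapping spaces it only drops a contractible factor $E(*,*)$.

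**Lemma 6.** *Every fibre of $r_\mu$ is weakly contractible.*

*Proof.* Fix an object $\sigma=(\hat0\xrightarrow{f}J\xrightarrow{g}\hat1)$ of $\mathcal F(\mu')$. It includes a path from $gf$ to $\mu'$, which makes $\mu$ a point of $\operatorname{Ext}(gf)$.

The partitions of $I$ over $J$ are of two kinds. One has $\{c\}$ as a new block. The others add $c$ to a block of $J$. These others are pairwise incomparable, and each is coarser than the first. So the fibre $r^{-1}(\sigma)$ is divided into two ∞-groupoids, $\mathcal A_\sigma$ of the first kind and $\mathcal B_\sigma$ of the second, with no morphisms from $\mathcal B_\sigma$ to $\mathcal A_\sigma$. Let $M_\sigma$ be the space of all morphisms in the fibre from $\mathcal A_\sigma$ to $\mathcal B_\sigma$. By Lemma 4, $|r^{-1}(\sigma)|$ is the pushout of $\mathcal A_\sigma\leftarrow M_\sigma\to\mathcal B_\sigma$.

We compute these spaces from (4), taking fibres first over $\sigma$ and then over $\mu$. After dropping contractible factors $E(*,*)$, they consist of the following chains, with composite identified with $\mu$ in $\operatorname{Ext}(gf)$:
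$$\begin{array}{lll}
\mathcal A_\sigma:& I'+c\xrightarrow{f+\mathrm{id}}J+c\xrightarrow{\ \tilde g\ }*, &\tilde g\in\operatorname{Ext}(g);\\[3pt]
M_\sigma:& I'+c\xrightarrow{f+\mathrm{id}}J+c\xrightarrow{\ h\ }J\xrightarrow{\ g\ }*,\quad &h\in\operatorname{Ext}(\mathrm{id}_J);\\[3pt]
\mathcal B_\sigma:& I'+c\xrightarrow{\ \tilde f\ }J\xrightarrow{\ g\ }*, &\tilde f\in\operatorname{Ext}(f).
\end{array}$$
The source and target maps send $h$ to $gh$ and to $h(f+\mathrm{id})$. So our span is the fibre over $\mu\in\operatorname{Ext}(gf)$ of the span in (3). Pushouts of spaces commute with taking fibres, so its pushout is contractible by Lemma 5(a). ∎

**Lemma 7.** *Let $\mathcal Y\subseteq\mathcal F(\mu')$ be a full subcategory closed under equivalences, and let $\mathcal X=r^{-1}\mathcal Y$. Then $|\mathcal X|\to|\mathcal Y|$ is an equivalence.*

*Proof.* For $\sigma\in\mathcal Y$, consider the inclusion $r^{-1}(\sigma)\to\mathcal X\times_{\mathcal Y}\mathcal Y_{/\sigma}$. Its comma category under an object $(e,\ h\colon re\to\sigma)$ is the fibre at $h$ of $\mathcal F(\mu)_{e/}\to\mathcal F(\mu')_{re/}$. This is weakly contractible, either by (R1), or by (R2) and Lemma 6 for $\beta$.

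By Quillen's Theorem A and Lemma 6, it follows that $|\mathcal X\times_{\mathcal Y}\mathcal Y_{/\sigma}|\simeq|r^{-1}(\sigma)|\simeq *$. A second application of Quillen's Theorem A finishes the proof. ∎

### 4.3 The join formula

**Proposition 8.** *If $\mu$ has arity at least three, then*
$$\Pi(\mu)\simeq\Pi(\mu')*Z,$$
*where $Z$ is the fibre at $\mu$ of $\operatorname{Ext}(\mathrm{id}_{I'})\sqcup\operatorname{Ext}(\mathrm{id}_*)\to\operatorname{Ext}(\mu')$.*

*Proof.* Let $\mathcal X=r^{-1}\operatorname{Part}(\mu')$, a full subcategory of $\operatorname{Part}(\mu)$. By Lemma 7, $|\mathcal X|\simeq\Pi(\mu')$. The remaining objects of $\operatorname{Part}(\mu)$ form two ∞-groupoids:

* $Z_0$ lies over the partitions whose only non-singleton block is $\{i,c\}$, for some $i\in I'$. It is $\mathcal B_\sigma$ for the initial object $\sigma$, which has $(f,g)=(\mathrm{id}_{I'},\mu')$.
* $Z_1$ lies over the partition $\{I',\{c\}\}$. It is $\mathcal A_\sigma$ for the terminal object $\sigma$, which has $(f,g)=(\mu',\mathrm{id}_*)$.

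By the computation in Lemma 6, $Z_0\sqcup Z_1\simeq Z$.

In $\operatorname{Part}(\mu)$, no morphism enters $Z_0$ from outside, none leaves $Z_1$, and none goes from $Z_0$ to $Z_1$. Put $L_z=|\mathcal X_{z/}|$ for $z\in Z_0$, and $L_z=|\mathcal X_{/z}|$ for $z\in Z_1$. Attach $Z_0$ to $\mathcal X$ by the dual of Lemma 4, and then attach $Z_1$ by Lemma 4. This exhibits $\Pi(\mu)$ as the pushout of
$$|\mathcal X|\longleftarrow L\longrightarrow Z,\qquad L=\operatorname{colim}_{z\in Z}L_z .$$

For each $z$, the composite $L_z\to|\mathcal X|\to\Pi(\mu')$ is an equivalence. For $z\in Z_0$ this follows from (R1), because $rz$ is initial. For $z\in Z_1$ it follows from (R3), because $rz$ is terminal.

Hence $L\to\Pi(\mu')\times Z$ is an equivalence, as it is one on each fibre over $Z$. So $\Pi(\mu)$ is the pushout of the two projections out of $\Pi(\mu')\times Z$. That pushout is the join. ∎

*Proof of Theorem B.* In arity two, $\Pi(\mu)$ is empty, which is the join of no spaces. By Proposition 8, Lemma 5(b) and induction, in arity $m$ it is a join of $m-2$ spaces, each with at least two components.

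Joining with a nonempty space raises connectivity by at least one, so $\Pi(\mu)$ is $(m-4)$-connected. Each factor retracts onto $S^0$, so $\Pi(\mu)$ retracts onto $S^{m-3}$. It is therefore not $(m-3)$-connected. ∎

As a check, the factor $Z$ in arity $m$ is two points when $d=1$, and $m$ points when $d=\infty$. We recover the known homotopy types $S^{m-3}$ and $\bigvee_{(m-1)!}S^{m-3}$.
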